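# An Integral Test for Pathwise Uniqueness of Volterra Square-Root Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Watanabe (1971) proved pathwise uniqueness for stochastic differential equations with a square-root diffusion coefficient. For the Volterra equations that describe nearly critical Hawkes processes, their result extends to smooth bounded kernels and fails for fractional ones. In this paper the dividing line is determined. For a completely monotone kernel $K$ with regularly varying resolvent $L$, it is shown that pathwise uniqueness and strong existence hold if and only if
$$\int_0^1\Big(\frac1{tK(t)}+\sqrt{\frac{L(t)}t}\Big)\,dt=\infty .$$
The critical singularity is logarithmic: for kernels of order $\log^\gamma(1/t)$ a strong solution exists exactly when $\gamma\le1$.

## 1. Introduction

Hawkes (1971) introduced point processes in which every event raises the rate of later events. Close to criticality, their rescaled intensities lead to the Volterra square-root equation
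$$X_t=x_0+\int_0^tK(t-s)(b-\lambda X_s)\,ds+\int_0^tK(t-s)\sqrt{X_s}\,dB_s ,\tag{1.1}$$
cf. Jaisson and Rosenbaum (2016). For $K\equiv1$ this is Feller's diffusion, and for a fractional kernel it is the variance in the rough Heston model (El Euch and Rosenbaum, 2019). Weak existence and uniqueness in law were established by Abi Jaber, Larsson and Pulido (2019).

In this paper we ask for which kernels the solution is determined by the Brownian motion $B$. For sufficiently smooth bounded kernels the method of Yamada and Watanabe (1971) gives pathwise uniqueness (Mytnik and Salisbury, 2015; Abi Jaber and El Euch, 2019b; Prömel and Scheffels, 2023). For kernels of order $t^{-\alpha}$, Mytnik and Salisbury (2015) need a Hölder exponent above $1/(2-2\alpha)$, which excludes the square root. We know of no earlier pathwise uniqueness result for (1.1) with an unbounded kernel.

In the opposite direction, Huber (2026), Neuman (2026), and Xiong and Zheng (2026) recently proved non-uniqueness for fractional kernels. The preprint arXiv:2612.11270 gives a sufficient condition for non-uniqueness under regular variation. It covers the kernels $t^{-\alpha}\log^\gamma(e+1/t)$ at the Mytnik–Salisbury exponent when $\gamma>2(1-\alpha)$, and it shows that the condition cannot be weakened within its method. For the square root, that is for $\alpha=0$, this condition would read $\gamma>2$.

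We obtain a necessary and sufficient condition, which puts the threshold at $\gamma=1$. It consists of two integrals. Divergence of the first yields a Yamada–Watanabe theorem for all coefficients of Hölder order $1/2$. Divergence of the second also yields uniqueness, by a different argument: we bound two solutions from below by a process that is killed near their zeros, and we show that the killed mass vanishes in the limit. If both integrals converge, the solution is not a function of any Brownian motion of its filtration.

Several tools are borrowed. The convexity inequality for nonlocal derivatives is of the kind used by Zacher (2008). The improvement of the modulus of continuity near zero follows Mytnik, Perkins and Sturm (2006). Splitting a solution according to the time of immigration goes back to Hawkes and Oakes (1974) and was used for non-uniqueness by Chen (2015). Hypercontractivity as an obstruction to Brownian representations is due to Tsirelson (1997), and Warren (1999) applied Tsirelson's criterion to sticky Brownian motion.

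Section 2 introduces the model and its basic properties. Section 3 contains the two uniqueness theorems. In Section 4 we state the converse, derive the integral test and give examples. Section 5 closes with some remarks. The longer proofs are in the appendix.

## 2. Volterra square-root processes

We write $(K*dZ)_t=\int_0^tK(t-s)\,dZ_s$ and $k(t)=\int_0^tK(s)\,ds$. The following assumption is in force throughout.

**Assumption 2.1.** The kernel $K\not\equiv0$ is completely monotone, and $\int_0^hK^2=O(h^{2H})$ as $h\to0$ for some $H\in(0,\frac12]$. The parameters satisfy $x_0,b,\lambda\ge0$ and $x_0+b>0$.

A constant in front of the stochastic integral in (1.1) can be removed by scaling.

**Definition 2.2.** A solution of (1.1) is a continuous nonnegative adapted process $X$ that satisfies (1.1) on a filtered space with a Brownian motion $B$. It is *strong* if it is adapted to $B$. *Pathwise uniqueness* holds if any two solutions with the same filtration and the same $B$ coincide.

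Weak existence and pathwise uniqueness imply that every solution is strong (Kurtz, 2014). Continuous solutions of Volterra equations with coefficients of linear growth have locally bounded moments of all orders (Abi Jaber et al., 2019, Lemma 3.1).

By Gripenberg, Londen and Staffans (1990, Theorem 5.5.4), every locally integrable completely monotone kernel $K\not\equiv 0$ has a resolvent of the first kind, that is, a measure whose convolution with $K$ equals $1$. It has the form $K(0+)^{-1}\delta_0+L(t)\,dt$ with $L$ completely monotone. In particular
$$\int_0^tL(s)\,ds\le\frac1{K(t)} .\tag{2.1}$$
Our results are expressed through
$$I_1=\int_0^1\frac{dt}{tK(t)},\qquad I_2=\int_0^1\sqrt{\frac{L(t)}{t}}\,dt .$$

For the rest of this section let $K(0+)=\infty$, so that $K*L=1$. We say that a continuous process $V\ge0$ is a solution *with immigration* $\mu\ge0$ if
$$V=K*dZ,\qquad Z_t=\int_0^t(\mu(s)-\lambda V_s)\,ds+M_t,\qquad\langle M\rangle_t=\int_0^tV_s\,ds,$$
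where $M$ is a continuous local martingale starting at zero. Convolution with $L$ shows that $Z=L*V\ge0$. Equation (1.1) is the case $\mu=b+x_0L$. A sum of independent solutions is a solution with the summed immigration. The next result restates Theorems 2.1 and 2.3 and Example 2.2(ii) of Abi Jaber and El Euch (2019a).

**Proposition 2.3.** *Let $\mu\ge0$ be the sum of a nonnegative multiple of $L$ and a function in $L^2_{\rm loc}$. Then a solution with immigration $\mu$ exists, is unique in law and has locally bounded moments. For $0\le f\in L^1_{\rm loc}$, the equation $\psi=K*(f-\lambda\psi-\frac12\psi^2)$ has a unique solution in $L^2_{\rm loc}$, and*
$$\mathbb E\,e^{-(f*V)(T)}=e^{-(\mu*\psi)(T)} .\tag{2.2}$$

As (2.2) holds for all such $\mu$, we have $\psi\ge0$. Recall that a filtration is *immersed* in a larger one if its martingales remain martingales there.

**Lemma 2.4.** *The natural filtration of $V$ is immersed in the underlying filtration.*

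*Proof.* By the stochastic Fubini theorem, the positive local martingale
$$\exp\Big(-(\mu*\psi)(T)-\int_0^t\psi(T-s)\,dM_s-\frac12\int_0^t\psi(T-s)^2V_s\,ds\Big),\qquad t\le T,$$
has terminal value $e^{-(f*V)(T)}$. By (2.2) it is a martingale. It is adapted to $V$ because $Z=L*V$. The terminal values form a multiplicative class that generates $\sigma(V_s,s\le T)$. ∎

## 3. Pathwise uniqueness

Our first result does not use the affine structure of (1.1).

**Theorem 3.1.** *Suppose that $I_1=\infty$. Let $\beta$ be Lipschitz continuous and $\sigma$ Hölder continuous of order $1/2$. Then pathwise uniqueness holds among the continuous solutions of*
$$X_t=x_0+\int_0^tK(t-s)\beta(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dB_s .$$
*In particular it holds for (1.1).*

The condition is satisfied by all bounded kernels and by unbounded ones such as $\log(1+1/t)$. It is not necessary, as the next theorem shows.

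**Theorem 3.2.** *Suppose that $L$ is regularly varying at zero and that $I_2=\infty$. Then pathwise uniqueness holds for (1.1).*

Both conditions have an interpretation in terms of branching, which we give only as a guide to the proofs. The immigrants of a time interval of length $t$ start an excursion of comparable length with probability of order $1/K(t)$. The integral $I_1$ adds up these probabilities over all scales. An excursion that has ended still produces offspring through the memory of the kernel. This offspring acts as further immigration on finer scales, and $I_2$ measures the resulting cascade.

## 4. Non-existence of strong solutions and the integral test

If both integrals converge, there are events that no Brownian motion can predict.

**Theorem 4.1.** *Suppose that $I_1+I_2<\infty$, and let $T,\varepsilon>0$. There is a Borel set $E$ of paths on $[0,T]$ with $\mathbb P(X\in E)>0$ and the following property. For every solution $X$ of (1.1) and every finite or countable family $W$ of independent Brownian motions of its filtration,*
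$$\mathbb E\big[\mathbb P(X\in E\mid W)^2\big]\le\varepsilon\,\mathbb P(X\in E).$$
*In particular, $X$ is not $\sigma(W)$-measurable.*

Theorems 3.1 and 4.1 require nothing beyond Assumption 2.1. Together with Theorem 3.2 they give our main result.

**Theorem 4.2.** *Suppose that $L$ is regularly varying at zero. Then the following are equivalent:*

*(i) $I_1+I_2=\infty$;*

*(ii) pathwise uniqueness holds for (1.1);*

*(iii) equation (1.1) has a strong solution;*

*(iv) some solution of (1.1) is a function of countably many independent Brownian motions of its filtration.*

*Proof.* Theorems 3.1 and 3.2 show that (i) implies (ii). Weak existence then gives (iii), which implies (iv). By Theorem 4.1, (iv) implies (i). ∎

### 4.1. Examples

For kernels of logarithmic order no regularity of $L$ is needed. Completely monotone kernels of this order are given by $\int_e^\infty e^{-xt}(\log x)^{\gamma-1}x^{-1}\,dx$ with $\gamma>0$.

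**Corollary 4.3.** *Let $K(t)\asymp\log^\gamma(1/t)$ as $t\to0$. If $\gamma\le1$, then (1.1) has a pathwise unique strong solution. If $\gamma>1$, it has no strong solution.*

*Proof.* We have $I_1=\infty$ exactly when $\gamma\le1$. For $\gamma>1$ let $w(t)=\log^{\gamma'}(1/t)$ with $1<\gamma'<\gamma$. By Fubini's theorem and (2.1),
$$\int_0^{1/e}Lw\le\int_0^{1/e}L+\int_0^{1/e}\frac{|w'|}{K}<\infty .$$
Since also $\int_0^{1/e}dt/(tw(t))<\infty$, the Cauchy–Schwarz inequality gives $I_2<\infty$. ∎

The second integral becomes visible on the next scale. For $\beta>0$ let
$$L(t)=\int_{16}^\infty\frac{e^{-xt}\,dx}{(\log x)^2(\log\log x)^\beta},$$
and let $K$ be the resolvent of $L$. By Karamata's theorems,
$$K(t)\sim\log(1/t)\,\big(\log\log(1/t)\big)^\beta .$$
Here $I_1=\infty$ only for $\beta\le1$, whereas $I_2=\infty$ for $\beta\le2$. Thus a strong solution exists exactly when $\beta\le2$.

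For fractional kernels both integrals converge, and we recover the failure of pathwise uniqueness proved in the papers cited in Section 1.

## 5. Concluding Remarks

We have characterized pathwise uniqueness for the Volterra square-root equation by an integral test that involves only the kernel. In particular, the answer does not depend on $x_0$, $b$ and $\lambda$, so there is no analogue of Feller's condition.

Two questions remain in the narrow range $I_1<\infty=I_2$. We have not removed the regular variation of $L$ from Theorem 3.2, and we have not extended that theorem to general coefficients of Hölder order $1/2$. We also expect the test to be equivalent to the absence of an atom of $X_t$ at zero, but we have not proved this. For rough kernels such an atom was found by Friesen, Gerhold and Wiedermann (2026) and by Bourdon and Jeannin (2026).

## Appendix A. Proofs

Throughout, $C$ denotes a constant that may change from line to line.

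### A.1. Proof of Theorem 3.1

Both uniqueness proofs rest on the following lemma.

**Lemma A.1.** *Let $dZ=\beta_t\,dt+\sigma_t\,dB_t$ with $Z_0=0$ and $c=\mathbb E\big[(\int_0^T|\beta|)^2+\int_0^T\sigma^2\big]<\infty$. For $0<h\le1$ put $D=K*dZ$ and $U=K(\cdot+h)*dZ$.*

*(i) We have $\mathbb E\int_0^T|U-D|^2\le Cc\,h^{2H}$.*

*(ii) Let $\varphi\ge0$ be convex with $\varphi(0)=0$ and $\varphi'$ bounded and Lipschitz. Put $\Theta=\varphi'(U)\beta+\frac12K(h)\varphi''(U)\sigma^2$. Then for $t\le T$,*
$$\mathbb E\int_0^t\varphi(U_s)\,ds\le\int_0^tK(t-s)\;\mathbb E\int_0^s\Theta_r^+\,dr\,ds .$$

*Proof.* Let $K_h=K(\cdot+h)$. By monotonicity,
$$\int_0^\infty(K-K_h)^2\le\int_0^\infty(K^2-K_h^2)\le\int_0^hK^2 .$$
Now (i) follows from Young's inequality and Itô's isometry.

The resolvent of $K_h$ is $K(h)^{-1}\delta_0+\ell(t)\,dt$ with $\ell$ completely monotone. The function $\ell$ is bounded, because
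$$t\,\ell(t)K_h(t)\le(\ell*K_h)(t)=1-K_h(t)/K(h)=O(t).$$
We have $Z=U/K(h)+\ell*U$ and
$$(\ell*U)'(t)=\ell(t)U_t+\int_0^t|\ell'(s)|\,(U_t-U_{t-s})\,ds .$$
Convexity therefore gives $\varphi'(U)(\ell*U)'\ge(\ell*\varphi(U))'$. By Itô's formula,
$$\frac{\varphi(U_t)}{K(h)}+(\ell*\varphi(U))(t)\le\int_0^t\Theta_s\,ds+\int_0^t\varphi'(U_s)\sigma_s\,dB_s .$$
Taking expectations and convolving with $K_h\le K$ proves (ii). ∎

*Proof of Theorem 3.1.* Let $D$ be the difference of two solutions. Then $D=K*dZ$ as in Lemma A.1, with $|\beta_t|\le C|D_t|$ and $\sigma_t^2\le C|D_t|$.

Put $h_j=\exp(-2^j)$ and $a_j=h_j^{H/4}$, so that $a_{j+1}=a_j^2$. Let $\varphi_j$ be the even function with $\varphi_j(0)=0$ and
$$\varphi_j''(x)=\frac{\mathbf 1\{a_j^2\le|x|\le a_j\}}{|x|\log(1/a_j)} .$$
Then $|\varphi_j'|\le1$ and $|x|-a_j\le\varphi_j(x)\le|x|$. We use Lemma A.1 with $h=h_j$. Distinguishing whether or not $|U-D|\le a_j^2/2$, we find
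$$\varphi_j''(U)|D|\le\frac{2\cdot\mathbf 1\{a_j^2/2\le|D|\le2a_j\}+3a_j^{-2}|U-D|}{\log(1/a_j)} .$$
Hence
$$K(h_j)\,\mathbb E\int_0^T\varphi_j''(U)\sigma^2\,dt\le C\,2^{-j}K(h_j)\,p_j,$$
where
$$p_j=h_j^{H/2}+\int_0^T\mathbb P\big(a_j^2/2\le|D_t|\le2a_j\big)\,dt .$$
The intervals $[a_j^2/2,2a_j]$ have bounded overlap, so $\sum_j p_j<\infty$. On the other hand,
$$\sum_{j\ge0}\frac{2^j}{K(h_j)}\ge\int_0^{1/e}\frac{dt}{tK(t)}=\infty .$$
Thus $2^{-j}K(h_j)p_j\to0$ along a subsequence. Passing to the limit in Lemma A.1, we see that $F(t)=\mathbb E\int_0^t|D|$ satisfies $F\le C\,K*F$ on $[0,T]$. Hence $F=0$. ∎

### A.2. Proof of Theorem 3.2

By Theorem 3.1 we may assume $I_1<\infty$. Then $K(t)/\log(1/t)\to\infty$, since
$$\frac{\log(1/t)}{2K(t)}\le\int_t^{\sqrt t}\frac{ds}{sK(s)}\to0 .$$
As $L$ is locally integrable and $I_2=\infty$, the index of $L$ is $-1$. Karamata's Tauberian theorem and the monotone density theorem (Bingham, Goldie and Teugels, 1987, Section 1.7) show that $K(t)\sim1/\int_0^tL$ is slowly varying and that
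$$tK'/K\to0,\qquad tL'/L\to-1,\qquad tL''/L'\to-2 .$$
We fix a small $t_*>0$ such that on $(0,t_*]$
$$t|K'|\le\tfrac1{100}K,\qquad tL''\ge\tfrac{15}8|L'|,\qquad K(t)\ge\log(1/t)\ge100 .\tag{A.1}$$
It follows that $k(t)\le2tK(t)$ and $\int_0^tK^2\le2tK(t)^2$ on this interval. In particular we may take $H=1/4$. Put
$$q(t)=t\sqrt{|L'(t)|},\qquad\tau(h,r)=\int_h^r\frac{q(t)}t\,dt .$$
Then $\tau(0,r)=\infty$ for all $r>0$. Convexity and (2.1) give
$$|L'(t)|\le\frac{2L(t/2)}t\le\frac4{t^2K(t)},$$
so that $q\le2/\sqrt K$.

Finally, let $v(t)=tK(t)^2\log^2(1/t)$ on $(0,t_*]$, and keep $v(t)/t$ constant for $t\ge t_*$. Then $v$ is nondecreasing and $v(t)/t$ is nonincreasing. We fix an integer $T$. The proof needs three lemmas.

**Lemma A.2.** *For every solution $X$ there is an almost surely finite $R$ such that*
$$X_s\le R\,\big(X_t+v(|s-t|)\big)\qquad\text{for all }s,t\le T+1 .$$

*Proof.* In this proof $C$ may be random. Let $s$ and $s'=s+h$ be consecutive dyadic points with $h=2^{-n}\le t_*$. Put
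$$\Delta(y)=K(y)-K(y-h)\mathbf 1\{y>h\},\qquad Q=\int_0^{s'}\Delta(s'-r)^2X_r\,dr .$$
The drift part of $X_{s'}-X_s$ is at most $Ck(h)$ in modulus. The martingale part $N$ satisfies
$$\mathbb P\big(N^2>8n2^{-i},\ Q\le2^{-i}\big)\le2e^{-4n}.$$
We sum over all pairs and over $0\le i\le2n$, and note that $Q\le1$ for large $n$. The Borel–Cantelli lemma then gives, for all pairs simultaneously,
$$|X_{s'}-X_s|\le C\sqrt{nQ}+C\sqrt n\,hK(h).\tag{A.2}$$
For $y>3h$, convexity gives $|\Delta(y)|\le3hK(h)/y$. Therefore
$$\int_0^{T+1}\Delta(y)^2\,dy\le4hK(h)^2,\qquad\int_0^{T+1}y\,\Delta(y)^2\,dy\le Cnh^2K(h)^2 .$$

For $\varepsilon>0$ let $R_\varepsilon<\infty$ be the supremum of $X_s/(X_t+\varepsilon+v(|s-t|))$. Fix $t$ and $\rho=2^{-m}\le t_*$, and put $w=X_t+\varepsilon+v(\rho)$. Consider a pair of level $n\ge m$ within distance $2\rho$ of $t$. Since $v(2\rho+y)\le(2+y/\rho)v(\rho)$ and $nh/\rho\le m$, we get
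$$Q\le CR_\varepsilon\,w\,m\,hK(h)^2 .$$
By (A.1),
$$\sum_{n\ge m}\sqrt{mn2^{-n}}\,K(2^{-n})\le C\sqrt{v(\rho)} .$$
Chaining (A.2) thus yields $X_s\le X_t+C(1+\sqrt{R_\varepsilon})\,w$ for $|s-t|\le\rho$. Distances that are bounded away from zero are covered by the boundedness of $X$. Hence $R_\varepsilon\le C(1+\sqrt{R_\varepsilon})$ with $C$ independent of $\varepsilon$, and we let $\varepsilon\to0$. ∎

The next lemma provides subsolutions of the Riccati equation with a large integral.

**Lemma A.3.** *There is $r_*\in(0,t_*]$ with the following property. For all $r\le r_*$ and $\delta>0$ there are $h\in(0,r)$ with*
$$\tau(h,r)=\delta+2K(h)^{-1/4}\tag{A.3}$$
*and a nonincreasing function $\psi\ge0$, vanishing on $(r,\infty)$, such that with $u=1/(hK(h)^5)$:*

*(i) $\psi=uK$ on $(0,h]$;*

*(ii) $\psi=uK-K*j$, where $j\ge0$ is integrable and $j\ge\psi^2$ on $(h,\infty)$;*

*(iii) $\int_h^r\psi\ge\frac12\int_0^r\psi\ge\delta^2/16$.*

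*Proof.* A solution $h$ of (A.3) exists by continuity, since $\tau(0,r)=\infty$. We define $\psi$ on $(0,h]$ by (i). On $(h,r]$ we define it through $\Psi(t)=\int_0^t\psi$ and the differential equation
$$\psi=\Psi'=\min\Big\{\frac{\Psi}{4t},\ \sqrt{\tfrac12|L'|\Psi}\Big\} .$$
The function $g=\psi/K$ is nonincreasing. Indeed, $g(h+)\le u/2$. Moreover, by (A.1) and $t\Psi'\le\Psi/4$, both $\Psi/(tK)$ and $\sqrt{|L'|\Psi}/K$ have negative logarithmic derivative. We can thus write $g(t)=\pi([t,r])$ with a measure $\pi$ of mass $u$ on $[h,r]$.

For $x>0$ we have $K\mathbf 1_{(0,x]}=K-K*j_x$, where
$$j_x(t)=\mathbf 1\{t>x\}\int_0^x|L'(t-y)|K(y)\,dy,\qquad\int_0^\infty j_x\le1 .$$
This is checked by convolving both sides with $L$. Hence $\psi=uK-K*j$ with $j=\int j_x\,\pi(dx)$. For $h<t\le r$ we have $g(t)k(t)\le2t\psi(t)\le\Psi(t)/2$, and so
$$j(t)\ge|L'(t)|\int_{x<t}k(x)\,\pi(dx)=|L'(t)|\big(\Psi(t)-g(t)k(t)\big)\ge\psi(t)^2 .$$
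This proves (ii).

For (iii) put $z=\sqrt\Psi$ and $h_1=hK(h)^{16}$. If $r_*$ is small, then $h_1\le t_*$ and $K(h_1)\ge K(h)^{0.84}$. Consequently
$$\tau(h,h_1)\le\frac{32\log K(h)}{\sqrt{K(h_1)}}\le K(h)^{-1/4},$$
and in particular $h_1\le r$. On $(h,r]$,
$$tz'=\min\{z/8,\ q/\sqrt8\},\qquad z(h)\ge K(h)^{-2}.$$
If $z<\sqrt8\,q$ held throughout $[h,h_1]$, we would get $z(h_1)\ge1>\sqrt8\,q(h_1)$. So $z\ge\sqrt8\,q$ at some point of $[h,h_1]$. This inequality persists, because $tq'/q\le1/16$, whereas $tz'/z=1/8$ at points of equality. Therefore
$$z(r)\ge\frac{\tau(h_1,r)}{\sqrt8}\ge\frac{\delta+K(h)^{-1/4}}{\sqrt8} .$$
Since $\Psi(h)\le2K(h)^{-4}$, assertion (iii) follows. ∎

Now let $X$ and $Y$ be two solutions driven by $B$. For $0<\eta<1$ put
$$\sigma_\eta(x)=\min\{\sqrt{x^+},\,x^+/\eta^2\},\qquad\kappa_t=\eta^{-4}\,\mathbf 1\{X_t\wedge Y_t\le\eta\}.$$
The function $\sigma_\eta$ is Lipschitz and differs from the square root by at most $\eta^2$. By Picard iteration there is a unique continuous solution of
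$$\Xi=x_0+K*\big((b-(\lambda+\kappa)\Xi^+)\,dt+\sigma_\eta(\Xi)\,dB\big).$$
We denote the killed mass by $A(dt)=\kappa_t\Xi_t^+\,dt$, regarded as a measure on $\mathbb R$ that vanishes on the negative half-line.

**Lemma A.4.** *We have $\Xi\ge0$ and $\sup_\eta\mathbb E\,A([0,T+1])^2<\infty$. As $\eta\to0$,*
$$\mathbb E\int_0^{T+1}\big[(\Xi-X)^++(\Xi-Y)^+\big]\,dt\to0 .$$

*Proof.* Fix $\eta$ and apply Lemma A.1 to $D=-\Xi$, writing $x_0=K*(x_0L)$ and taking $\varphi'(x)=x^+\wedge1$. On $\{U>0\}$ we have $\Xi^+\le|U-D|$. Hence
$$\Theta\le C|U-D|+CK(h)|U-D|^2 .$$
Letting $h\to0$ gives $\Xi\ge0$.

It follows that $\mathbb E\,\Xi\le x_0+bk$ and
$$0\le\Xi\le x_0+bk+K*(\sigma_\eta(\Xi)\,dB).$$
Moreover, $L*\Xi\ge0$ gives
$$A([0,t])\le\int_0^t(b+x_0L)\,ds+\int_0^t\sigma_\eta(\Xi)\,dB .$$
So $\Xi$ and $A$ have second moments that are bounded uniformly in $\eta$.

Next apply Lemma A.1 to $D=\Xi-X$, with $h=\eta^{40}$ and $\varphi'(x)=x^+/(x^++\eta^2)$. Put $e=|U-D|$. Then
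$$\mathbb E\int_0^{T+1}e^2\le C\eta^{20},\qquad K(h)\le C\eta^{-2/5}.$$
On $\{U\le0\}$ we have $\Theta=0$. For $x>0$,
$$\varphi''(x)\le\eta^{-2},\qquad x^2\varphi''(x)\le\eta^2,\qquad x\varphi''(x)\le\varphi'(x).$$
The drift of $D$ is $-\lambda D-\kappa\Xi$. Its squared diffusion coefficient is at most $2(\sqrt\Xi-\sqrt X)^2+2\eta^4$.

If $U>0$ and $X>\eta$, then $(\sqrt\Xi-\sqrt X)^2\le2(U^2+e^2)/\eta$, so that
$$\Theta\le\lambda e+K(h)\big(2\eta+2\eta^{-3}e^2+\eta^2\big).$$
If $U>0$ and $X\le\eta$, then $(\sqrt\Xi-\sqrt X)^2\le U+e$ and $\Xi\ge U-e$, so that
$$\Theta\le\varphi'(U)\big(K(h)-\eta^{-4}U\big)+\big(\lambda+\eta^{-4}+K(h)\eta^{-2}\big)e+K(h)\eta^2 .$$
The first term on the right is at most $K(h)^2\eta^2$.

Hence $\mathbb E\int_0^{T+1}\Theta^+\to0$. Since $x^+\le2\varphi(x)+\eta^2$, the assertion for $X$ follows. The argument for $Y$ is the same. ∎

*Proof of Theorem 3.2.* Put $N=X-\Xi$. Then $N\le X$ and
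$$N=K*(dA-\lambda N\,dt+\sigma\,dB),\qquad\sigma^2\le2|N|+2\eta^4 .\tag{A.4}$$
We shall prove that
$$\mathbb E\,A(\mathcal Z)\to0\quad\text{as }\eta\to0,\qquad\text{where }\mathcal Z=\{t\in[0,T]:X_t\le\eta\}.\tag{A.5}$$
The same then holds for $Y$, so $\mathbb E\,A([0,T])\to0$. Taking expectations in (A.4) and using Lemma A.4, we obtain
$$\mathbb E\int_0^T|N|\le k(T)\,\mathbb E\,A([0,T])+\big(2+\lambda k(T)\big)\,\mathbb E\int_0^TN^-\to0 .$$
Thus $\Xi$ converges to $X$ in $L^1$, and likewise to $Y$. Hence $X=Y$, and it remains to prove (A.5).

*Step 1: a covering inequality.* For $r,\Lambda>0$ let
$$G(r,\Lambda)=\big\{t\in[0,T]:A([t-y,t])\ge\Lambda y\ \text{ for all }0<y\le r\big\}.$$
For every Borel set $S\subset[0,T]$,
$$A\big(S\setminus G(h,\Lambda)\big)\le2\Lambda\,{\rm Leb}\big(S+[0,h]\big).\tag{A.6}$$
Indeed, each point $t$ of a compact subset $S'$ of $S\setminus G(h,\Lambda)$ has an interval $[t-y,t]$ with $y\le h$ and mass less than $\Lambda y$. We enlarge these slightly to open intervals and select a finite subcover of multiplicity at most two. This gives $A(S')\le2\Lambda\,{\rm Leb}(S'+[-h,0])$, and (A.6) follows by translation and inner regularity.

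*Step 2: points of high density are rare in $\mathcal Z$.* Fix $R_0\ge1$ and $\Lambda_0>0$. Choose $r_0\le r_*$ with $K(r_0)\ge2R_0$ and $8\lambda R_0v(r_0)\le\Lambda_0$. Let $r\le r_0$, $\Lambda\ge\Lambda_0$ and $\delta>0$, and take $h,u,\psi,j$ from Lemma A.3. We claim that
$$\limsup_{\eta\to0}\mathbb E\Big[{\rm Leb}\big((\mathcal Z\cap G(r,\Lambda))+[0,h]\big);\,R\le R_0\Big]\le(T+1)\,e^{3-\Lambda\delta^2/32}.\tag{A.7}$$

For $s\le T+1$ put
$$\Gamma_s=-\int_0^s\psi(s-y)\sigma_y\,dB_y-\frac12\int_0^s\psi(s-y)^2\sigma_y^2\,dy ,$$
so that $\mathbb E\,e^{\Gamma_s}\le1$. By (A.4) and Lemma A.3(ii),
$$(\psi*dA)_s=uN_s-(j*N)(s)+\lambda(\psi*N)(s)+\Gamma_s+\tfrac12(\psi^2*\sigma^2)(s).$$
Since $\psi^2\le j$ on $(h,\infty)$ and $N^+\le X$, it follows that
$$(\psi*dA)_s\le\Gamma_s+uX_s+\big((\psi^2\mathbf 1_{(0,h]})*X\big)(s)+\lambda(\psi*X)(s)+\mathcal E_s ,\tag{A.8}$$
where
$$\mathcal E=(\psi^2+j)*N^-+\eta^4\|\psi\|_2^2 .$$
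By Lemma A.4, $\mathbb E\int_0^{T+1}\mathcal E_s\,ds\to0$.

Suppose that $R\le R_0$, $\eta\le v(h)$, $t\in\mathcal Z\cap G(r,\Lambda)$ and $s\in[t,t+h]$. By Lemma A.2 and (A.1),
$$X\le2R_0v(h)\le hK(h)^5=1/u\quad\text{on }[s-h,s],$$
and $X\le2R_0v(r)$ on $[s-r,s]$. So the second and third terms on the right of (A.8) are each at most $1$, and the fourth is at most $\Lambda\|\psi\|_1/4$.

On the other hand, $A([s-y,s])\ge\Lambda(y-h)$ for $h\le y\le r$. As $\psi$ is nonincreasing,
$$(\psi*dA)_s\ge\Lambda\int_h^r\psi\ge\Lambda\|\psi\|_1/2 .$$
Hence $\Gamma_s+\mathcal E_s\ge\Lambda\delta^2/32-2$. Markov's inequality and Fubini's theorem give (A.7).

*Step 3: iteration.* Let $\Lambda_1\ge\Lambda_0$ be large and define $\delta_0$ by $\Lambda_0\delta_0^2=64\log\Lambda_1$. For $i\ge1$ put
$$\delta_i=\Lambda_i^{-1/4},\qquad\Lambda_{i+1}=\exp\big(\sqrt{\Lambda_i}/64\big).$$
Then $\Lambda_{i+1}\ge\Lambda_i^2$ for $i\ge1$, and $e^{-\Lambda_i\delta_i^2/32}=\Lambda_{i+1}^{-2}$ for $i\ge0$. Let $r_{i+1}$ be the number $h$ that Lemma A.3 assigns to $(r_i,\delta_i)$, and put $G_i=G(r_i,\Lambda_i)$. By (A.6) and (A.7),
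$$A([0,T]\setminus G_0)\le2\Lambda_0(T+1)$$
and
$$\limsup_{\eta\to0}\mathbb E\big[A\big((\mathcal Z\cap G_i)\setminus G_{i+1}\big);\,R\le R_0\big]\le\frac{2e^3(T+1)}{\Lambda_{i+1}} .$$

The sequence $\Lambda_ir_i$ is unbounded. Otherwise $r_i\to0$ and $K(r_i)\ge\log(1/r_i)\ge c\,2^i$ for some $c>0$. By (A.3) we would then have
$$\tau(0,r_0)=\sum_{i\ge0}\big(\delta_i+2K(r_{i+1})^{-1/4}\big)<\infty,$$
a contradiction.

Given $M$, we can therefore choose $i$, independently of $\eta$, with $\Lambda_ir_i>M$. On the event $\{A([0,T])\le M\}$ the set $G_i$ is empty. Adding the preceding estimates, we obtain
$$\limsup_{\eta\to0}\mathbb E\big[A(\mathcal Z);\,R\le R_0,\ A([0,T])\le M\big]\le(T+1)\Big(2\Lambda_0+\frac{4e^3}{\Lambda_1}\Big).$$
The right side can be made arbitrarily small. Since $A([0,T])$ is bounded in $L^2$, letting $R_0,M\to\infty$ proves (A.5). ∎

### A.3. Proof of Theorem 4.1

As $I_1<\infty$, the kernel is unbounded. For $p>0$ let $\psi_p$ be the function of Proposition 2.3 for $f=pL$. Then
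$$\psi_p+K*\big(\lambda\psi_p+\tfrac12\psi_p^2\big)=p,\qquad\mathbb E\,e^{-pZ_t}=e^{-(\mu*\psi_p)(t)} .\tag{A.9}$$
In particular $0\le\psi_p\le p$, and $\psi_p$ can be taken continuous. Since $y\wedge1\le2(1-e^{-y})$, we also have
$$\mathbb E[Z_t\wedge x]\le2x\,(\mu*\psi_{1/x})(t),\qquad x>0.\tag{A.10}$$

**Lemma A.5.** *The function $\psi_p$ is nonincreasing, and*

*(i) $\displaystyle\int_0^t\psi_p\le\sqrt{2pt/K(t)}$;*

*(ii) $\displaystyle t\psi_p(t)\le\frac{16}{K(t)}+14\sqrt{pt}\,\sum_{i\ge1}4^{-i}\sqrt{t_iL(t_i)}$, where $t_i=4^{-i}t$.*

*Proof.* Write $\psi=\psi_p$. For $\mu=\mathbf 1_{[0,r]}$, the process $Z$ is a nonnegative supermartingale after time $r$. Thus $\mathbb E\,e^{-pZ_t}$ is nondecreasing for $t\ge r$. By (A.9), $\int_{t-r}^t\psi$ is nonincreasing in $t$, and monotonicity of $\psi$ follows.

Equation (A.9) also gives $K(t)\int_0^t\psi^2\le2p$, which implies (i).

For (ii) we evaluate the identity
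$$L*(p-\psi)=\int_0^{\,\cdot}\big(\lambda\psi+\tfrac12\psi^2\big)$$
at $4s$ and at $2s$, and subtract. Splitting the convolution at lag $s$ and using (2.1), we find
$$s\,\psi(4s)^2\le\psi(s)\int_0^sL+p\int_s^{4s}L\le\frac{\psi(s)}{K(s)}+3psL(s).$$
For $y(s)=s\psi(s)$ this yields
$$y(4s)\le4\sqrt{y(s)/K(s)}+7s\sqrt{pL(s)}\le\frac{y(s)}2+\frac8{K(s)}+7s\sqrt{pL(s)} .$$
As $y(0+)=0$, iteration proves (ii). ∎

*Proof of Theorem 4.1.* Let $\mu=b+x_0L$. This function is positive, continuous and nonincreasing on $(0,\infty)$. Put $t_0=T/2$ and $\theta=\mu(t_0)$.

*Step 1: the event.* There are arbitrarily small $\delta$ with $k(\delta)\le3\delta K(\delta)$. Otherwise $\delta^{-1/3}k(\delta)$ would be decreasing near zero, which contradicts $k(\delta)=O(\delta^{1/2})$. We take such a $\delta$, so small that with $t_1=t_0+\delta$
$$t_1\le T,\qquad\mu(t_1)\ge\theta/2,\qquad K(\delta)\ge\theta,\qquad\lambda k(\delta)\le1/4 .$$
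With $Z=L*X$ and $\varepsilon'>0$ we define
$$x=\frac{\delta K(\delta)}{512},\qquad F=\{Z_{t_0}\le\varepsilon'\theta\delta\},\qquad\{X\in E\}=F\cap\{Z_{t_1}>x\}.$$
By Lemma A.5, $\psi_p/p\le1$ tends to zero pointwise on $(0,\infty)$ as $p\to\infty$. Dominated convergence in (A.9) gives $\mathbb E\,e^{-pZ_{t_0}}=e^{-o(p)}$. Hence $\mathbb P(F)>0$.

*Step 2: splitting the solution.* Fix $n$ and divide $(t_0,t_1]$ into $2^n$ equal intervals $J$. On an auxiliary space take independent solutions $V^J$ with immigration $\mu\mathbf 1_J$, and a further independent solution $V^0$ with the remaining immigration. Let $(\mathcal H_t)$ be their joint filtration. Their sum has the law of $X$.

We extend the given space $(\Omega,(\mathcal F_t))$ by drawing these processes from their conditional law given that their sum equals $X$. Put $\mathcal G_t=\mathcal F_t\vee\mathcal H_t$. Both $(\mathcal F_t)$ and $(\mathcal H_t)$ are immersed in $(\mathcal G_t)$. Indeed, for $D_1\in\mathcal F_t$ and $D_2\in\mathcal H_t$, Lemma 2.4 shows that $\mathbb P(D_1\mid X)$ and $\mathbb P(D_2\mid X)$ depend only on the path of $X$ up to time $t$. Hence for bounded $\mathcal F_\infty$-measurable $\zeta$,
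$$\mathbb E[\zeta\mathbf 1_{D_1}\mathbf 1_{D_2}]=\mathbb E\big[\zeta\mathbf 1_{D_1}\mathbb P(D_2\mid X)\big]=\mathbb E\big[\mathbb E(\zeta\mid\mathcal F_t)\mathbf 1_{D_1}\mathbf 1_{D_2}\big],$$
and the same argument applies with the roles exchanged. Thus $W$ consists of $(\mathcal G_t)$-Brownian motions, and $V^0$ and the $V^J$ are solutions with respect to $(\mathcal G_t)$.

For the coarser dyadic subintervals $J$ of $J_*=(t_0,t_1]$ we define $V^J$ by summation, and we put $Z^J=L*V^J$ and $Z^0=L*V^0$. The process $Z^J$ vanishes before $J$ and is a nonnegative supermartingale after $J$. Also $\mathbb E\,Z^J_{t_1}\le\theta|J|$. The event $F$ depends only on $V^0$.

*Step 3: a lower bound.* Let $Z^*=Z^{J_*}_{t_1}$ and $m=\int_{J_*}\mu\in[\theta\delta/2,\theta\delta]$. Since $\mathbb E\int_{J_*}V^{J_*}\le m\,k(\delta)$, we have
$$\mathbb E\,Z^*\ge\tfrac34m,\qquad\mathbb E\,(Z^*)^2\le m^2+m\,k(\delta)\le2m\,k(\delta).$$
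By (A.10) and Lemma A.5(i),
$$\mathbb E[Z^*\wedge x]\le2\theta\delta\sqrt{2x/(\delta K(\delta))}=\theta\delta/8\le m/4 .$$
Hence $\mathbb E[Z^*;Z^*>x]\ge m/2$, and the Cauchy–Schwarz inequality gives $\mathbb P(Z^*>x)\ge m/(8k(\delta))$. As $k(\delta)\le1536x$, independence yields
$$\mathbb P(X\in E)\ge c_0\,\mathbb P(F)\,\frac{\theta\delta}x,\qquad c_0=\frac1{25000}.\tag{A.11}$$

*Step 4: an upper bound.* Put
$$\xi_J=\mathbf 1_F\,\big(1\wedge Z^J_{t_1}/x\big),\qquad u_J=\mathbb E(\xi_J\mid W).$$
Define $\xi_0$ and $u_0$ in the same way from $Z^0$, and let $u=\mathbb P(X\in E\mid W)$. Then $u\le u_0+u_{J_*}$, and $u_J\le u_{J_-}+u_{J_+}$ for the two halves $J_\pm$ of $J$. Since $Z^0$ is a supermartingale on $[t_0,t_1]$,
$$\mathbb E\,u_0\le\varepsilon'\,\mathbb P(F)\,\theta\delta/x .$$

For $0<\rho<1$ let $T_\rho$ be the Ornstein–Uhlenbeck operator on functions of $W$. It replaces $W$ by $\rho W+\sqrt{1-\rho^2}\,W'$ and averages over an independent copy $W'$. This Markov operator is self-adjoint and positive semidefinite, and it commutes with conditioning on the past of $W$. Writing $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb P)$, we have
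$$\langle u,T_\rho u\rangle\le2\,\mathbb E\,u_0+\langle u_{J_*},T_\rho u_{J_*}\rangle .\tag{A.12}$$

Let $J$ and $J'$ be non-adjacent dyadic intervals of length $d$, with $J$ to the left of $J'$. Let $t$ be the left endpoint of $J'$, and put $w=T_\rho u_{J'}\in[0,1]$. We have $\mathbb E(\xi_{J'}\mid\mathcal G_t)\le\theta d/x$. Because $W$ is a $(\mathcal G_t)$-Brownian motion,
$$\mathbb E(w\mid\mathcal G_t)=T_\rho\,\mathbb E(\xi_{J'}\mid W_s,s\le t)\le\theta d/x .$$
On $\{Z^J_t>\theta d\}$ we use this bound together with $\xi_J\le\mathbf 1_F$. On the complement we use $w\le1$ and $\mathbb E(\xi_J\mid\mathcal G_t)\le\mathbf 1_FZ^J_t/x$. This gives
$$\langle u_J,T_\rho u_{J'}\rangle=\mathbb E[\xi_Jw]\le\frac{\mathbb P(F)}x\,\mathbb E[Z^J_t\wedge\theta d].$$
The distance from $J$ to $t$ is at least $d$. By (A.10) and Lemma A.5(ii) with $p=1/(\theta d)$,
$$\mathbb E[Z^J_t\wedge\theta d]\le2\theta^2d^2\,\psi_p(d)\le\theta d\,\omega(d),$$
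where
$$\omega(d)=\frac{32\theta}{K(d)}+28\sqrt\theta\,\sum_{i\ge1}4^{-i}\sqrt{4^{-i}d\,L(4^{-i}d)} .$$

Let $S_l$ be the sum of $\langle u_J,T_\rho u_{J'}\rangle$ over all ordered pairs of equal or adjacent dyadic intervals of length $2^{-l}\delta$. Halving the intervals in $S_{l-1}$ produces the pairs in $S_l$ and at most $3\cdot2^l$ non-adjacent pairs. Hence for $1\le l\le n$,
$$S_{l-1}\le S_l+3\,\mathbb P(F)\,\frac{\theta\delta}x\,\omega(2^{-l}\delta).\tag{A.13}$$

On the finest level we use the hypercontractive inequality of Nelson (1973). For $0\le f\le1$ it gives
$$\langle f,T_\rho f\rangle\le\|f\|_{1+\rho}^2\le(\mathbb E f)^{2/(1+\rho)} .$$
Therefore
$$S_n\le3\sum_{|J|=2^{-n}\delta}\langle u_J,T_\rho u_J\rangle\le3\cdot2^n\big(2^{-n}\theta\delta/x\big)^{2/(1+\rho)},$$
which tends to zero as $n\to\infty$.

The left side of (A.12) does not depend on $n$. We sum (A.13), let $n\to\infty$ and then let $\rho\uparrow1$. Together with (A.11) this yields
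$$\mathbb E\,u^2\le c_0^{-1}\Big(2\varepsilon'+3\sum_{l\ge1}\omega(2^{-l}\delta)\Big)\,\mathbb P(X\in E).$$
By monotonicity of $K$ and $L$,
$$\sum_{l\ge1}\omega(2^{-l}\delta)\le C\int_0^\delta\Big(\frac\theta{tK(t)}+\sqrt{\frac{\theta L(t)}t}\Big)\,dt .$$
This tends to zero with $\delta$, since $I_1+I_2<\infty$. Choosing $\delta$ and $\varepsilon'$ small proves the inequality of the theorem, with a set $E$ that does not depend on $W$.

If $X$ were $\sigma(W)$-measurable, we would have $\mathbb E\,u^2=\mathbb P(X\in E)$, which is impossible for $\varepsilon<1$. ∎
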